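# A short proof of the Bernstein–Breiner theorem on embedded minimal surfaces with one end

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernstein and Breiner proved that a complete, embedded, non-flat minimal surface in $\mathbb R^3$ with finite topology and one end is conformally a punctured compact Riemann surface, and that $dh$ and $dg/g$ have double poles at the puncture. We deduce this directly from the properness and lamination theorems of Colding and Minicozzi, with no asymptotic estimates for multivalued graphs. The main step is a pointwise identity showing that the complex height function is a limit of maps that are injective along a level curve.

## 1. Introduction

For an oriented minimal surface, let $g$ be the stereographic projection of the Gauss map. Let $dh=dx_3+i\,dx_3^*$ be the height differential, where $x_3^*$ is a local harmonic conjugate of $x_3$. The position vector is
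$$X=\operatorname{Re}\int\Big(\tfrac12(g^{-1}-g),\ \tfrac i2(g^{-1}+g),\ 1\Big)\,dh. \tag{1}$$

**Theorem** ([BB2, Theorem 1.1 and Corollary 1.2]). *Let $\Sigma\subset\mathbb R^3$ be a complete embedded minimal surface with finite topology and one end. Then $\Sigma$ is conformally a once-punctured compact Riemann surface. If $\Sigma$ is not flat, then after a rotation:*

1. *$dh$ and $dg/g$ extend meromorphically over the puncture, each with a double pole;*
2. *$dg/g-i\alpha\,dh$ is holomorphic at the puncture for some real $\alpha\ne0$.*

### Previous proofs

Meeks and Rosenberg [MR] proved the genus zero case, which is the uniqueness of the helicoid, and outlined an extension to positive genus. Hoffman and White [HW] treated symmetric surfaces of genus one. Bernstein and Breiner simplified the genus zero proof [BB1] and proved the general theorem [BB2]. Meeks and Pérez [MP2] gave another proof, the shortest I know. It also covers annular ends with nonzero flux, which are not considered here.

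Both proofs of the general theorem rest on the properness and lamination theory of Colding and Minicozzi. Both then show that the multivalued graphs in $\Sigma$ *spiral strictly*. This requires a Laurent-type expansion of the graphs and quantitative control of the separation between their sheets. In addition:

- [BB2] uses chains of blow-up pairs, chord-arc bounds and a Harnack inequality along the axis.
- [MP2] uses a companion paper [MP1] on boundary values of harmonic functions, and a second blow-up argument for the Gauss map.

### What is new

The theorem is known, and the contribution here is the proof. We also start from the properness and lamination theorems, but we need neither strict spiraling nor any of the additional steps just listed. No lemma of [MR], [BB1], [BB2], [MP1] or [MP2] is assumed. The new steps are:

- a flux comparison proving directly that $h=x_3+ix_3^*$ is injective above the genus (Proposition 5);
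- a short proof that the blow-down direction is unique, using Fujimoto's classical curvature estimate (Proposition 3);
- a treatment of the Gauss map by Hopf's secant argument [H] and Ahlfors' proof of the Schwarz lemma [A] (Lemmas 7 and 8).

Several ideas are borrowed and reproved in the form needed. The comparison graphs of Lemma 2, and their use to exclude horizontal tangent planes, come from [MR]. So does the study of $\log|g|$ through its level curves and Picard's theorem. Comparing the fluxes of two minimal graphs is classical; see [CK]. The barrier $\log\rho-x_3^2$ is from [CKMR]. Passing to a subend on which $h$ omits values appears in [MP1].

## 2. Results used

Write $\rho=(x_1^2+x_2^2)^{1/2}$. Let $B_r(y)$ denote an open Euclidean ball, and put $B_r=B_r(0)$.

**Properness** [CM3, Corollary 0.13]. *A complete embedded minimal surface of finite topology in $\mathbb R^3$ is properly embedded.*

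If $\Sigma$ is flat, it is a plane and there is nothing to prove. Assume from now on that it is not flat. Choose a unit normal $N=(N_1,N_2,N_3)$. Write $\Sigma=\Sigma_0\sqcup E$, where $\Sigma_0$ is compact with one boundary curve and $E$ is an open annulus. Rescale so that $\Sigma_0\subset B_1$. By the Jordan curve theorem,
$$\text{every Jordan curve in }E\text{ bounds a relatively compact domain in }\Sigma. \tag{2}$$

**Fujimoto's estimate** [F]. *If the Gauss map of a minimal surface in $\mathbb R^3$ omits five given points, then its Gauss curvature satisfies $|K(p)|\le C/d(p)^2$. Here $d(p)$ is the intrinsic distance to the boundary, and $C$ depends only on the five points.*

**Standard facts** [GT, CM4]. By a *minimal graph* we mean the graph of a function $U$ that is continuous on a closed round disc and solves the minimal surface equation inside.

- Any continuous boundary values are attained by a unique minimal graph.
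- Solutions obey the comparison principle and interior derivative estimates. In particular, on the unit disc, $|\nabla U|\le C\operatorname{osc}U$ on $\{\rho\le\frac12\}$ whenever $\operatorname{osc}U\le1$.
- Near a point of tangency, two minimal surfaces either coincide or meet in finitely many arcs, at least four, issuing from that point. In the second case the tangency is isolated.

**Lemma 1.** *If $M$ is a minimal graph and $M\cap E$ contains a Jordan curve, then $M\subset\Sigma$.*

*Proof.* Let $M$ be the graph of $U$, and let $D\subset\Sigma$ be the domain given by (2). By the convex hull property, $D$ lies over the open disc on which $U$ is defined. The function $x_3-U$ vanishes on $\partial D$, so it has an extremum in $D$. The strong maximum principle, applied to $D$ and a vertical translate of $M$, shows that this function is constant. Thus $D\subset M$, and $M\subset\Sigma$ by unique continuation. ∎

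**Lamination theorem** (Colding–Minicozzi). *Let $r_j\to\infty$ and $\Sigma_j=r_j^{-1}\Sigma$. After passing to a subsequence and rotating, there is a Lipschitz curve $\mathcal S$ through $0$, which is a graph over the $x_3$-axis, such that:*

*(L1) Away from $\mathcal S$, the $\Sigma_j$ converge to the foliation by horizontal planes. Thus every point is a limit of points of $\Sigma_j$, and $|N_3|\to1$ uniformly on compact subsets of $\mathbb R^3\setminus\mathcal S$.*

*(L2) The curvature of $\Sigma_j$ blows up at every point of $\mathcal S$.*

*(L3) Away from $\mathcal S$, each $\Sigma_j$ consists of exactly two multivalued graphs spiraling together.*

The curvature blows up at $0$ because $\Sigma$ is not flat. In genus zero the statement is therefore [CM1, Theorem 0.1].

In positive genus it is the fixed genus form of [CM2, Theorem 0.9]; see Part VII of that paper. Two points need checking.

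First, the sequence must be "ULSC". This means that near each singular point, for radii between some $o(1)$ and a fixed radius, the genus in the ball is constant and each component has connected boundary. Consider a ball that contains or misses $\Sigma_0$. By (2) and the convex hull property, each component of $\Sigma$ in that ball has connected boundary, and is a disc unless it contains $\Sigma_0$. Since $r_j^{-1}\Sigma_0$ shrinks to $0$, the hypothesis holds.

Second, [CM2] also allows two singular lines. In that case a path on $\Sigma_j$ circling both lines closes up, while a path circling only one goes up or down. Then $\Sigma_j$ contains a closed curve that is a graph over a large circle enclosing both lines. By Lemma 1, the minimal graph spanning this curve lies in $\Sigma_j$. That graph contains closed paths circling only one line, a contradiction.

We call a subsequence as in the theorem a *blow-down*. The unit normal $\pm e$ of its limit planes, taken before rotating, is its *direction*. A priori the direction depends on the blow-down.

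We use (L3) only on the cylinder $\{\rho=1\}$, where it takes the following form. Choose $\eta>0$ with $\mathcal S\cap\{|x_3|\le2\eta\}\subset\{\rho<\frac12\}$. Measure the polar angle $\theta$ in the sense in which the spirals rise. For large $j$ there are smooth functions on $[0,2\pi]$, depending on $j$, with
$$u_0<u_1<\dots<u_m,\qquad u_0<-\eta,\qquad u_m>\eta,\qquad u_k(2\pi)=u_{k+2}(0). \tag{3}$$
The arcs $x_3=u_k(\theta)$ make up the whole part of $\Sigma_j\cap\{\rho=1\}$ between the first arc and the last. The even arcs form one spiral and the odd arcs form the other.

By (L1), $|N_3|\to1$ uniformly on these arcs. Hence the slopes $u_k'$ tend to $0$ uniformly, and by (3) so do the gaps $u_{k+1}-u_k$. In particular, both spirals cross $\{x_3=0\}$.

## 3. Minimal graphs that cut $\Sigma$ in one arc

**Lemma 2.** *Fix a blow-down with direction $e_3$. There are numbers $\varepsilon_j\to0$ and, for large $j$, families $\mathcal F_j$ of disjoint minimal graphs over $\{\rho\le r_j\}$ with the following properties.*

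*(a) The graphs cover $\{\rho<r_j,\ |x_3|<\eta r_j/2\}$, and their upward unit normals form a continuous vector field $n_j$ there.*

*(b) If the graph of $U$ belongs to $\mathcal F_j$, then $|\nabla U|\le\varepsilon_j$ on $\{\rho\le r_j/2\}$, and $|U-U(0)|\le\varepsilon_j\rho$ on the whole disc.*

*(c) If $M\in\mathcal F_j$ misses $\Sigma_0$, then in $\{\rho<r_j\}$ it meets $\Sigma$ transversally, in at most one arc.*

*Proof.* Define $u_\kappa$ for real $\kappa\in[0,m]$ by piecewise linear interpolation in the index. Put
$$\gamma_s(\theta)=u_{s-\theta/\pi}(\theta),\qquad 0\le\theta\le2\pi,\quad 2\le s\le m.$$
By (3), $\gamma_s(2\pi)=\gamma_s(0)$, so $\gamma_s$ is a continuous function on the unit circle. Its graph meets $\Sigma_j$ exactly where $s-\theta/\pi$ is an integer, that is, in exactly two points.

The functions $\gamma_s$ are continuous and strictly increasing in $s$. Their oscillations tend to $0$ uniformly as $j\to\infty$. For large $j$ we have $\gamma_2<-\eta/2$ and $\gamma_m>\eta/2$.

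Span each $\gamma_s$ by a minimal graph and dilate by $r_j$. This defines $\mathcal F_j$. The comparison principle and the interior estimates give (a) and (b).

For (c), let $P_1,P_2$ be the two points of $\partial M\cap\Sigma$, and let $Z=M\cap\Sigma\cap\{\rho<r_j\}$. Since $M\not\subset\Sigma$, Lemma 1 shows that the compact set $Z\cup\{P_1,P_2\}$ contains no Jordan curve.

The set $Z$ is a locally finite one-complex without free endpoints, branching exactly at the tangencies. A simple path in $Z$ can therefore always be prolonged and never returns to itself. When prolonged maximally, it converges to $P_1$ or $P_2$.

At a tangency we could start three such paths. Two would have the same limit and form a Jordan curve. So there are no tangencies, and each component of $Z$ is an arc from $P_1$ to $P_2$. Two such arcs would again form a Jordan curve. ∎

**Proposition 3.** *All blow-downs have the same direction.*

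*Proof. Step 1: if $e$ is the direction of a blow-down, then $N\ne\pm e$ on $\Sigma\cap\{|x\cdot e|>1\}$.*

Take $e=e_3$, and suppose that $N(p)=\pm e_3$ with $|x_3(p)|>1$. The tangential part of $e_3$ is the gradient of the nonconstant harmonic function $x_3$. It therefore has an isolated zero of nonzero index at $p$.

By Lemma 2, $n_j\to e_3$ uniformly near $p$. So the tangential part of $n_j$ vanishes at points $p_j\to p$. The member of $\mathcal F_j$ through $p_j$ is tangent to $\Sigma$ there. By (b) it misses $B_1$ for large $j$, contradicting (c).

*Step 2: the set of directions is connected in $\mathbb{RP}^2$.*

Let $d=\operatorname{dist}(\cdot,\Sigma)$. At almost every $x\in\mathbb R^3$, the vector $\nabla d(x)$ is a unit normal to $\Sigma$ at the point nearest to $x$. Let $Q(r)$ be the average of the matrix $\nabla d\otimes\nabla d$ over $B_r$.

Along a blow-down with direction $e$, (L1) and dominated convergence give $Q(r_j)\to e\otimes e$. Every sequence $r_j\to\infty$ contains a blow-down. Hence the matrices $e\otimes e$ are exactly the limit points of the bounded continuous curve $Q(r)$ as $r\to\infty$. Such a limit set is connected.

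*Step 3.* Suppose there is more than one direction. Fix a blow-down with direction $e$, and a point $y\in\mathcal S$ with $y\cdot e=2$. By Step 2, $e$ is not isolated among the directions. So there are three distinct directions $\pm e^1,\pm e^2,\pm e^3$ with $y\cdot e^k>\frac32$.

By Step 1, for large $j$ the Gauss map of $\Sigma_j\cap B_1(y)$ omits the six points $\pm e^k$. Fujimoto's estimate then bounds the curvature of $\Sigma_j$ in $B_{1/2}(y)$ independently of $j$. This contradicts (L2). ∎

Rotate once and for all so that the direction is $e_3$.

**Corollary 4.** *Suppose $p_j\in\Sigma$, $\rho(p_j)\to\infty$ and $x_3(p_j)/\rho(p_j)\to0$. Along a subsequence, $p_j$ is joined to $\{x_3=0\}$ by arcs in $\Sigma\cap\{\rho=\rho(p_j)\}$ on which $|N_3|\to1$ uniformly. In particular, $|N_3(p_j)|\to1$.*

*Proof.* Take a blow-down from the sequence $r_j=\rho(p_j)$. For large $j$, the point $p_j/r_j$ lies on one of the two spirals (3). The last assertion holds for the whole sequence because the argument applies to every subsequence. ∎

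## 4. The height function

By the divergence theorem on $\Sigma_0$, the flux of $x_3$ across $\partial\Sigma_0$ vanishes. So $h=x_3+ix_3^*$ is a single-valued holomorphic function on $E$, and $\nabla_\Sigma x_3^*=N\times e_3$.

**Proposition 5.** *The function $h$ is injective on $\Sigma\cap\{x_3>1\}$.*

*Proof.* Fix $c>1$ and a blow-down. We must show that $h$ is injective on $\{x_3=c\}$.

Let $M_j\in\mathcal F_j$ be the graph through $(0,0,c)$, and let $U_j$ be its defining function. Write $n$ for its upward unit normal, regarded as a function of $(x_1,x_2)$. For large $j$, $M_j$ misses $B_1$. So $Z_j=M_j\cap\Sigma\cap\{\rho<r_j\}$ is at most one arc, and $T=N\times n$ is a nowhere vanishing tangent field along it.

The minimal surface equation says that the horizontal field
$$n\times e_3=\frac{(-\partial_2U_j,\ \partial_1U_j,\ 0)}{\sqrt{1+|\nabla U_j|^2}}$$
is the gradient of a function $\psi_j(x_1,x_2)$. Normalize $\psi_j(0)=0$. By Lemma 2(b), $U_j\to c$ and $\psi_j\to0$ in $C^1$ on compact sets.

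Fix a smooth function $\chi$ on $\Sigma$ that equals the sign of $N_3$ wherever $|N_3|>\frac12$. On $E\cap\{\rho<r_j\}$ put
$$F_j=x_3^*-\chi\psi_j.$$
We claim that, for large $j$, $dF_j(T)>0$ along all of $Z_j$.

Where $|N_3|>\frac12$, the function $\chi=\pm1$ is locally constant, and Lagrange's identity gives
$$dF_j(T)=\big\langle (N-\chi n)\times e_3,\ N\times n\big\rangle=\big(n_3+|N_3|\big)\big(1-\chi\langle N,n\rangle\big). \tag{4}$$
This is positive because $n_3>0$ and $N\ne\pm n$.

The points of $Z_j$ where $|N_3|\le\frac12$ stay in a compact set independent of $j$. Indeed, $|x_3-c|\le\varepsilon_j\rho$ on $Z_j$, so a divergent sequence of such points would contradict Corollary 4. On that compact set, $n\to e_3$ and $\chi\psi_j\to0$ in $C^1$. Hence at these points
$$dF_j(T)=|N\times e_3|^2+o(1)\ge\tfrac34+o(1).$$
This proves the claim, so $F_j$ is injective on $Z_j$.

Now consider the continuous maps
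$$h_j=(x_3-U_j+c)+iF_j.$$
They converge to $h$ locally uniformly on $E$. Since $\{\operatorname{Re}h_j=c\}=Z_j$, each $h_j$ takes every value on the line $\{\operatorname{Re}w=c\}$ at most once.

Suppose $h$ took such a value $w$ at two distinct points. Then $h-w$ would have positive winding number around two small disjoint discs. For large $j$ the same would hold for $h_j-w$, so $h_j$ would take the value $w$ in both discs. This is a contradiction. ∎

**Proposition 6.** *The end of $\Sigma$ is conformally a punctured disc, and $h$ has a simple pole at the puncture.*

*Proof.* By (L1), $x_3$ is unbounded above on $\Sigma$. Choose a small closed disc in $\Sigma\cap\{x_3>1\}$. Its image under $h$ contains a disc $\{|w-w_0|\le\varepsilon\}$. Let $E'\subset E$ be a closed annular subend disjoint from the chosen disc. By Proposition 5,
$$\ell=\log\big(|h-w_0|/\varepsilon\big)$$
is a positive harmonic function on $E'$.

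Suppose the end is not a puncture. Then $E'$ is conformally $\{1\le|\zeta|<R_0\}$ with $R_0<\infty$. For small $\delta>0$, the harmonic function
$$\phi=\log|\zeta|-\delta\ell$$
is positive somewhere. It is bounded above and negative on $\partial E'$, so by the maximum principle it does not attain its supremum.

On $\{\phi\ge0\}$ the function $\ell$ is bounded, and hence so is $x_3$. By properness, $\{\phi\ge0,\ \rho\le1\}$ is compact. We can therefore choose $\mu\in(0,\sup\phi)$ such that $\rho>1$ on $\Omega=\{\phi\ge\mu\}$.

The function $\log\rho$ is harmonic in $\mathbb R^3$ off the axis, and its Hessian has eigenvalues $\pm\rho^{-2}$ horizontally and $0$ vertically. Thus
$$\Delta_\Sigma\log\rho=-\operatorname{Hess}(\log\rho)(N,N)\le\frac{1-N_3^2}{\rho^2},\qquad \Delta_\Sigma x_3^2=2(1-N_3^2).$$
So for a large constant $C$, the function $b=\log\rho-x_3^2+C$ is positive, proper and superharmonic on $\Omega$. Since $\phi=\mu$ on $\partial\Omega$, the maximum principle gives $\phi-\mu\le\tau b$ on $\Omega$ for every $\tau>0$. Letting $\tau\to0$ gives $\sup\phi\le\mu$, a contradiction.

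Hence the end is a puncture. Since $1/(h-w_0)$ is bounded on $E'$, the function $h$ is meromorphic there. It has a pole because $x_3$ is unbounded. A pole of order $k$ takes every sufficiently large value at $k$ distinct points, so Proposition 5 forces $k=1$. ∎

This proves the assertions about the conformal type and about $dh$.

## 5. The Gauss map

Use $z=h$ as a coordinate, identifying a subend with $A=\{|z|\ge R\}$. Since $dh=dz$ has no zeros, $g$ has no zeros or poles on $A$. Write
$$z=a+it,\qquad \xi=x_1+ix_2,\qquad v=\log|g|.$$
By (1), the metric is $\cosh v\,|dz|$, and
$$x_3=a,\qquad N_3=\tanh v,\qquad \partial_t\xi=-\tfrac i2\big(1+|g|^{-2}\big)\,g. \tag{5}$$
By properness, $|\xi(a+it)|\to\infty$ as $|t|\to\infty$, uniformly for $|a|\le R$. Corollary 4 then gives
$$|v(it)|\to\infty\quad\text{as }|t|\to\infty. \tag{6}$$

**Lemma 7.** *There is a holomorphic function $f$ on $A$ with $g=e^f$.*

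*Proof.* Let $\Gamma$ be the positively oriented boundary of the square $[-R,R]^2$. We must show that $g$ has winding number zero along $\Gamma$. Consider the secants of the horizontal level curves:
$$q(a,s,t)=\frac{\xi(a+it)-\xi(a+is)}{t-s},\qquad q(a,t,t)=\partial_t\xi(a+it).$$
The function $q$ is continuous. It never vanishes, because $\Sigma$ is embedded and the points $a+is$ and $a+it$ have the same height.

Choose continuous arguments $\vartheta_\pm(s,t)$ of $q(\pm R,s,t)$ on $\mathbb R^2$. For $|s|,|t|\ge R$, continue $\vartheta_-(s,t)$ as an argument of $q(a,s,t)$ from $a=-R$ to $a=R$. The final value is $\vartheta_+(s,t)+2\pi\nu(s,t)$ for some integer $\nu(s,t)$. By continuity, $\nu$ depends only on the signs of $s$ and $t$. By (5), the winding number of $g$ along $\Gamma$ is
$$\nu(-R,-R)-\nu(R,R).$$

In the same way, for fixed $t$ with $|t|>R$, the integer $\nu(-R,t)-\nu(R,t)$ is the winding number of $\xi(a+it)-\xi(a+is)$ as $a+is$ traverses $\Gamma$. For large $|t|$ the first term dominates the second. The first term merely runs along an arc and back, so this winding number is zero.

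Thus $\nu$ does not depend on the sign of $s$. Exchanging the roles of $s$ and $t$ shows that it does not depend on the sign of $t$. So $\nu$ is constant. ∎

**Lemma 8.** *For each $c\in\mathbb R$, the function $v=\operatorname{Re}f$ is unbounded on at most two components of $A\setminus\{v=c\}$.*

*Proof.* Let $W$ be a component on which $v$ is unbounded. We first show that $|X|/|z|$ is unbounded on $W$.

Suppose instead that $|X|\le C|z|$ on $W$. Take any $z_0\in W$ with $r=|z_0|/2>R$, and let $D=\{|z-z_0|<r\}\subset A$. For either choice of sign, define on $W\cap D$
$$\sigma=\pm v-|c|+\frac{|X|^2}{r^2}-9C^2,\qquad \beta=\log\frac{2r^2}{r^2-|z-z_0|^2}.$$
Since $|z|<3r$ on $D$, we have $\sigma\le|v|-|c|$. Hence $\sigma\le0<\beta$ on $D\cap\partial W$. Also $\beta\to\infty$ at $\partial D$.

Minimality gives $\Delta_\Sigma|X|^2=4$. For the flat Laplacian in $z$ we therefore have
$$\Delta\sigma=4r^{-2}\cosh^2v\ge r^{-2}e^{2\sigma},\qquad \Delta\beta=r^{-2}e^{2\beta}.$$
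So $\sigma-\beta$ cannot have a positive interior maximum, and $\sigma\le\beta$ on $W\cap D$. At $z_0$ this gives
$$|v(z_0)|\le|c|+9C^2+\log2.$$
Thus $v$ is bounded on $W$, a contradiction.

Hence there are points $p_j\in W$ with $|X(p_j)|/|z(p_j)|\to\infty$. Since $|x_3|\le|z|$, these points satisfy the hypotheses of Corollary 4. For large $j$, the arcs given there lie in $A$ and satisfy $|v|>|c|$, so they lie in $W$. Their endpoints on $\{x_3=0\}$ are points $it_j\in W$ with $|t_j|\to\infty$.

By (6), $W$ then contains a tail of the positive or of the negative imaginary axis. At most two components can do so. ∎

**Proof of assertion 1.** It remains to show that $f$ has a simple pole at $\infty$. By (6), the singularity of $f$ at $\infty$ is not removable, so $v$ is not bounded below. Join $\partial A$ by a path in $A$ to a point where $v<\min_{\partial A}v$. Choose a regular value $c$ of $v$ that exceeds $v$ on this path and on $\partial A$.

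A bounded harmonic function on a subdomain of $A$ lies between the infimum and supremum of its boundary values, as comparison with $\pm\tau\log|z|$ shows. It follows that $v$ is unbounded on *every* component of $A\setminus\{v=c\}$. Indeed, on the component containing $\partial A$, it takes a value below all its boundary values. On any other component, its boundary values equal $c$ while $v\neq c$ inside. By Lemma 8, there are at most two components.

By the Cauchy–Riemann equations, $\operatorname{Im}f$ is strictly monotone along each component of the regular level set $\{v=c\}$. So no such component is a closed curve, and each is a properly embedded line in $\mathbb C$. Two such lines would cut $A$ into at least three pieces, so there is at most one.

Therefore $f$ takes each value on the line $\{\operatorname{Re}w=c\}$ at most once. By Picard's theorem, $\infty$ is not an essential singularity. It is thus a pole, and the pole is simple because large values on that line are taken only once. So
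$$f=\lambda z+\lambda_0+O(1/z),\qquad\lambda\ne0, \tag{7}$$
and $dg/g=df$ has a double pole at the puncture. ∎

**Proof of assertion 2.** By (7), the form $dg/g-\lambda\,dh=O(z^{-2})\,dz$ is holomorphic at $\infty$. We show that $\operatorname{Re}\lambda=0$.

Consider the properly embedded plane curve $t\mapsto\xi(R+it)$. By (5) and (7), its tangent angle is
$$\vartheta_+(t,t)=t\operatorname{Re}\lambda+O(1).$$
Starting from $t=0$ in both directions, let $t_-<0<t_+$ be the first parameters at which the curve reaches a large circle $\{|\xi|=L\}$.

The arc between these parameters lies inside the circle. So the vectors $q(R,t_-,t)$, for $t_-\le t\le t_+$, lie in a closed half-plane bounded by a line through $0$. The same is true of the vectors $q(R,s,t_+)$, for $t_-\le s\le t_+$. Hence $\vartheta_+(t_-,t_-)$ and $\vartheta_+(t_+,t_+)$ both lie within $\pi$ of $\vartheta_+(t_-,t_+)$.

It follows that $(t_+-t_-)\operatorname{Re}\lambda$ stays bounded as $L\to\infty$. Since $t_+-t_-\to\infty$, we get $\lambda=i\alpha$ with $\alpha$ real and nonzero. ∎

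**Remarks.** A vertical translation and a change of the constant in $x_3^*$ remove $\lambda_0$. Then $g=\exp(i\alpha z+F)$, where $F$ is holomorphic at the puncture and vanishes there. This is the normal form of [BB2]. As explained there, [HPR, Theorem 1] then shows that $\Sigma$ is asymptotic to a helicoid.

In genus zero, $dh$ has a single double pole on the sphere and hence no zeros. So $dg/g-i\alpha\,dh$ is holomorphic on the whole sphere and vanishes, and $\Sigma$ is a helicoid. This case uses [CM1] and not [CM2], so the uniqueness of the helicoid is a consequence of the argument and not an input to it.
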